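\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\Cand}{\mathrm{Cand}}
\newcommand{\Ftop}{F^{\mathrm{top}}}
\newcommand{\MR}{{\mathcal R}}
\newcommand{\MQ}{{\mathcal Q}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\noindent{\scshape Proof:}}{\quad $\Box$\bigskip}

\title{Polynomial-delay Enumeration of Vertices in Network Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em network polyhedron} is the set of non-negative flows that meet given
supplies and demands in a digraph with $n$ nodes and $m$ arcs.
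Provan showed in 1994 that its $N$ vertices can be enumerated in time
quadratic in $N$. To our knowledge, it has been open since then whether time
linear in $N$ is possible, even for transportation polytopes.
We prove that all vertices can be enumerated in $O(m^4(m+n^2))$ delay and
$O(mN)$ space. The polyhedron may be degenerate or unbounded, and the supplies
may be any rational numbers.
In a step resembling an idea of Haraguchi and Nagamochi for transitive systems, we choose
a pair of neighboring solutions extremally, so that a new solution can be
recovered from a few items and the maximal components of a known one.
The result gives the first polynomial-delay algorithms for the vertices of
general transportation polytopes, of capacitated flow polyhedra, and of
polyhedra whose constraint matrix is a network matrix.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper designs an algorithm that lists the vertices of a network polyhedron
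with polynomial delay, under no assumption on degeneracy, on boundedness or on
the size of the supplies.

Let $G=(V,E)$ be a digraph with $n$ nodes and $m\ge 1$ arcs. Parallel arcs are
allowed, but loops and isolated nodes are not.
For a {\em supply vector} $b\in\mathbb{Q}^V$, a {\em flow} is a vector
$x\in\mathbb{R}_+^E$ such that
\[
\sum_{e:\,\tail(e)=v}x(e)-\sum_{e:\,\head(e)=v}x(e)=b(v)
\qquad\mbox{for each node } v\in V.
\]
The set $P=P(G,b)$ of all flows is called a {\em network polyhedron}.
We reserve the word ``vertex'' for an extreme point of $P$, and denote the
number of vertices by $N$. Our aim is to output each vertex exactly once.

An enumeration algorithm is said to be
\begin{itemize}
\item[-] {\em output-polynomial} when its total time is polynomial in the input
size and $N$;
\item[-] {\em incremental-polynomial} when its first $i$ outputs take time
polynomial in the input size and $i$; and
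\item[-] {\em polynomial-delay} when it never works longer than a polynomial in
the input size before the first output, between two outputs or after the last one.
\end{itemize}
Provan~\cite{Pro94} gave an output-polynomial algorithm for network polyhedra.
It examines every bounded edge of $P$, and its time is quadratic in $N$.
No algorithm that examines all edges can be much faster.
For example, the $p\times p$ assignment polytope has $N=p!$ vertices, each with
at least $(p-1)!$ neighbors~\cite{BR74}.

A similar difficulty arises in the {\em transitive systems} of Haraguchi and
Nagamochi~\cite{HN20}, where a solution may contain exponentially many other
solutions. Their key observation is that, if the parent of a solution is chosen
extremally (as a minimal superset solution), then the solution is a maximal
component of what remains of the parent after a single item is imposed.
Thus polynomially many candidates per solution suffice.
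Our argument for polyhedra has a similar shape. The items correspond to arcs, and the components
to the trees in the support of a vertex. We choose a known and an unknown vertex
that are adjacent and have as large a common component as possible. We then show
that some unknown vertex is recovered from some known vertex and at most four
arcs. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $G$ be a digraph with $n$ nodes and $m$ arcs, and let $b\in\mathbb{Q}^V$.
All $N$ vertices of $P(G,b)$ can be enumerated without repetition in
$O(m^4(m+n^2))$ delay and $O(m(N+1))$ space.
\end{thm}
The bounds count arithmetic operations and stored numbers, and all numbers have
polynomial size. In particular, the delay is strongly polynomial and the total
time is linear in $N$. Unlike the algorithm in~\cite{HN20}, ours stores the
solutions it has found, so it does not run in polynomial space.

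The remaining sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prel} collects notation and standard facts on flows.
\item Section~\ref{sec:enum} defines the candidates of a vertex, shows that they
lead to all vertices, and proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:transport} applies the theorem to transportation polytopes
and reviews earlier work.
\item Section~\ref{sec:various} treats capacities and network matrices.
\item Section~\ref{sec:conc} summarizes the bounds and states what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

For integers $i$ and $j$, we write $[i,j]$ for $\{i,i+1,\dots,j\}$.
We fix a total order on $V$ and a total order on $E$.
For two sequences $R$ and $R'$ of arcs, we write $R\prec R'$ if $R$ is shorter
than $R'$, or if they have the same length and $R$ is lexicographically smaller.
The relation $R\prec R'$ is preserved when the same sequence is appended to both.

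Paths, cycles and forests are taken in the underlying undirected multigraph of
$G$. A path or cycle traverses each of its arcs {\em forward} or {\em backward}.
Its {\em signed vector} is $1$ on forward arcs, $-1$ on backward arcs and $0$
elsewhere. For a flow $x$, let $\supp(x)=\{e\in E\mid x(e)>0\}$, and call the
other arcs the {\em zero arcs} of $x$.
For $E'\subseteq E$, the flows with support in $E'$ form a (possibly empty) face
$P[E']$ of $P$. Two vertices are {\em adjacent} if they are the ends of a bounded
edge of $P$. The following facts are standard~\cite{AMO93,GS79,Sch86}.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[{\rm (i)}] A flow is a vertex if and only if its support is a forest.
Distinct vertices have distinct supports.
\item[{\rm (ii)}] Two distinct vertices are adjacent if and only if the union of
their supports contains exactly one cycle.
\item[{\rm (iii)}] Any two vertices of a face $F$ are joined by a path of adjacent
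vertices of $F$. If a linear function is bounded from below on $F$, then every
vertex of $F$ that does not minimize it is adjacent to a vertex of $F$ with a
smaller value.
\end{enumerate}
\end{lem}

A cycle in the support of a flow is {\em cancelled} by orienting it so that it
has a backward arc, and pushing flow along it until some arc becomes zero.
By inserting the arcs into a forest one at a time and cancelling each cycle that
appears, we turn a flow with $s$ positive arcs into a vertex in $O(sn)$ time.
Only arcs on cycles of the original support change their values.

The {\em trees} of a vertex $x$ are the connected components of $(V,\supp(x))$,
including single nodes. The supplies in each tree sum to zero.
We order the trees of $x$ by their least nodes, and let $U_x(T)$ denote the set
of nodes in the trees that precede a tree $T$.
Let $e$ and $e'$ be zero arcs such that $\head(e)$ and $\tail(e')$ lie in one tree
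of $x$. We define $c_x(e,e')$ to be the minimum of $x(f)$ over the backward arcs
$f$ of the tree path from $\head(e)$ to $\tail(e')$, where $c_x(e,e')=\infty$ if
there is no such arc.

A {\em chain} of $x$ is a sequence $C=(e_0,e_1,\dots,e_k)$, $k\geq1$, of zero arcs
such that
\begin{itemize}
\item[-] for each $i\in[1,k]$, $\head(e_{i-1})$ and $\tail(e_i)$ lie in one tree
$T_i$ of $x$;
\item[-] the trees $T_1,\dots,T_k$ are distinct; and
\item[-] either $e_0=e_k$, or $\tail(e_0)$ and $\head(e_k)$ lie in none of
$T_1,\dots,T_k$.
\end{itemize}
The chain is {\em closed} if $e_0=e_k$, and {\em open} otherwise.
Its arcs and the tree paths between them form a path or a cycle, whose signed
vector is denoted by $Z(C)$. Its {\em capacity} is
\[ u(C)=\min_{i\in[1,k]}c_x(e_{i-1},e_i). \]
The next description of adjacency is known~\cite{GS79,Pro94}.

\begin{lem}\label{lem:adj}
Let $x$ and $y$ be adjacent vertices. Then $y=x+u(C)Z(C)$ for a closed chain $C$
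of $x$ with finite capacity, which is unique up to rotation.
A tree of $x$ is a tree of $y$ if and only if it is not a tree of $C$.
\end{lem}
\begin{proof}
The circulation $y-x$ is a positive multiple of the signed vector of the unique
cycle in $\supp(x)\cup\supp(y)$, suitably oriented. The zero arcs of $x$ on this
cycle are forward. The cycle meets each tree of $x$ in at most one path, since
otherwise that tree would close a second cycle. Hence it comes from a closed
chain $C$. The multiple is at most $u(C)$ since $y\geq0$, and at least $u(C)$
since $\supp(y)$ is a forest. Each tree of $C$ gains an incident positive arc, and
the other trees are untouched.
\end{proof}

\section{Enumerating Vertices in Network Polyhedron}\label{sec:enum}

\subsection{Defining Candidate Graph}

We associate with each vertex $x$ a set $\Cand(x)$ of vertices, called its
{\em candidates}, which need not be adjacent to $x$.
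The {\em candidate graph} has an arc from each vertex to each of its candidates.
There are three things to do:
\begin{itemize}
\item[-] Define a measure of how much two vertices have in common;
\item[-] Define $\Cand(x)$ so that it is computable in polynomial time; and
\item[-] Show, by an extremal choice for this measure, that the candidate graph
is strongly connected.
\end{itemize}
Traversing a strongly connected graph of solutions is a standard
technique~\cite{SS02}, and the use of a progress measure to prove connectivity
resembles proximity search~\cite{CU19}.

\subsection{Defining Agreement}

Let $x$ and $y$ be distinct vertices. Take the longest initial sequence of trees
of $x$ that are also trees of $y$, and let $U(x,y)$ be the set of their nodes.
By Lemma~\ref{lem:basic}(i), $U(x,y)\neq V$.
Let $\rho(x,y)$ be the least node outside $U(x,y)$.
The connected node sets of the forest $\supp(x)\cap\supp(y)$ form a transitive
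system in the sense of~\cite{HN20}. Let $\Gamma(x,y)$ be its unique maximal
component containing $\rho(x,y)$, regarded as a subtree.
We define the {\em agreement} of $x$ and $y$ to be
\[ \alpha(x,y)=|U(x,y)|+|V(\Gamma(x,y))|. \]
All these notions are symmetric in $x$ and $y$.

\begin{lem}\label{lem:agree}
Let $x,y$ be distinct vertices, $U=U(x,y)$ and $\Gamma=\Gamma(x,y)$.
Let $x',y'$ be distinct vertices such that every tree of $x$ in $U$ is a tree of
both $x'$ and $y'$. Then $\alpha(x',y')>\alpha(x,y)$ if one of the following holds:
\begin{enumerate}
\item[{\rm (i)}] $\Gamma$ is a tree of both $x'$ and $y'$; or
\item[{\rm (ii)}] $\supp(x')\cap\supp(y')$ contains a subtree that properly
contains $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
The trees in $U$ are exactly the trees that contain a node smaller than
$\rho(x,y)$. Hence they also come first for $x'$ and $y'$, and
$U(x',y')\supseteq U$. If $U(x',y')=U$, then (i) fails, and (ii) shows that
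$\Gamma(x',y')$ is larger than $\Gamma$. Otherwise $U(x',y')$ includes the tree of
$\rho(x,y)$, which contains $\Gamma$, and $\Gamma(x',y')$ contributes at least one
further node.
\end{proof}

\subsection{Defining Face of Chain}

Let $C=(e_0,\dots,e_k)$ be a chain of a vertex $x$ with trees $T_1,\dots,T_k$.
We call $C$ {\em legal} if none of its arcs is incident to $U_x(T_k)$.
In this case, the nodes in $U_x(T_k)$ and in $T_1,\dots,T_k$ are called
{\em frozen}. Let $F_x(C)$ be the face of $P$ on which every arc incident to a
frozen node is zero, except for the arcs in $\supp(x)\cup\{e_0,\dots,e_k\}$.
For $z\in F_x(C)$, let $\theta(z)=z(e_k)$. When $u(C)<\infty$, we define
\[ \Ftop_x(C)=\{z\in F_x(C)\mid \theta(z)=u(C)\}. \]

For a legal chain $C$ of finite capacity, procedure {\sc Saturate}$(x,C)$ works as
follows. If $C$ is closed, it returns $x+u(C)Z(C)$.
If $C$ is open, it searches for a path from $\head(e_k)$ to $\tail(e_0)$ that avoids
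the frozen nodes and has $x(f)\geq u(C)$ on each backward arc $f$.
If there is none, it returns nothing. Otherwise it pushes $u(C)$ units along the
cycle formed by $C$ and this path, cancels all cycles in the support, and returns
the resulting vertex.

\begin{lem}\label{lem:face}
Let $C=(e_0,\dots,e_k)$ be a legal chain of a vertex $x$ with trees
$T_1,\dots,T_k$. Then:
\begin{enumerate}
\item[{\rm (i)}] Each $z\in F_x(C)$ coincides with $x+\theta(z)Z(C)$ on all arcs
incident to frozen nodes. In particular, $0\le\theta(z)\le u(C)$, and $z$ is
positive on all arcs of $T_1,\dots,T_k$ when $\theta(z)<u(C)$;
\item[{\rm (ii)}] If $u(C)<\infty$, then $\Ftop_x(C)$ is a face of $P$, and
{\sc Saturate}$(x,C)$ returns either nothing or a vertex of this face in
$O(m+n^2)$ time; and
\item[{\rm (iii)}] {\sc Saturate}$(x,C)$ returns a vertex whenever $C$ is a
consecutive part of a closed chain that has capacity $u(C)<\infty$ and has no tree
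in $U_x(T_k)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The supplies in $T_i$ sum to zero, and the only arcs outside $T_i$ that may
carry flow at its nodes are $e_{i-1}$ and $e_i$. Hence
$z(e_0)=\cdots=z(e_k)=\theta(z)$. The values on a tree are determined by the
supplies and by the values on the other arcs at its nodes. This gives the claim,
also for the trees in $U_x(T_k)$.

(ii) By (i), $\theta\le u(C)$ is valid on $F_x(C)$, so $\Ftop_x(C)$ is a face.
The flow obtained by the push belongs to it, and some arc on the tree paths of $C$
has become zero. If $C$ is closed, this leaves a forest. If $C$ is open, a cycle of
the support through a frozen node would have to use $e_0$, $e_k$ and all the tree
paths of $C$, which is impossible. Thus cancelling stays within $\Ftop_x(C)$.
The path is found by graph search in $O(m)$ time. The support after the push has
fewer than $2n$ arcs, so cancelling takes $O(n^2)$ time.

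(iii) If $C$ is open, the rest of the closed chain is a path of the required kind.
\end{proof}

\subsection{Generating Candidates}

A vertex can have exponentially many chains, and we use only two kinds.
The first kind consists of two arcs. The second kind is specified by its first two
and its last two arcs, and the arcs in between are supplied by
Algorithm~\ref{alg:route}. In that algorithm, a sequence of arcs {\em enters} the
tree that contains the head of its last arc.
Two features of the search are essential. It enters each tree at most once, and it
passes through a tree only if the capacity there is {\em strictly} larger than
$\eps$.

\begin{algorithm}[h]
\caption{{\sc Route}$(x,e_0,e_1,r)$: Finding the inner part of a chain}
\label{alg:route}
\begin{algorithmic}[1]
\Require A vertex $x$ and zero arcs $e_0,e_1,r$ such that $\head(e_0)$ and
$\tail(e_1)$ lie in one tree $T_1$ of $x$ and $\eps:=c_x(e_0,e_1)<\infty$.
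\Ensure A sequence of zero arcs from $e_1$ to $r$, or nothing.
\State Let $T$ be the tree of $x$ that contains $\head(r)$;
\State Call a zero arc {\em allowed} if its head is in neither $T_1$ nor $U_x(T)$,
and it equals $r$ in case its head is in $T$;
\State If $e_1$ is allowed, record the sequence $(e_1)$; otherwise return nothing;
\While{no recorded sequence enters $T$}
  \State Let $\MQ$ be the set of sequences $(R,e')$ such that $R$ is recorded, $e'$
  is an allowed arc from the tree entered by $R$ to a tree not yet entered, and
  $c_x(e,e')>\eps$ for the last arc $e$ of $R$;
  \State If $\MQ=\emptyset$, return nothing; otherwise record the $\prec$-least
  member of $\MQ$
\EndWhile;
\State Return the recorded sequence that enters $T$
\end{algorithmic}
\end{algorithm}

We define $\Cand(x)$ to be the set of vertices generated by
Algorithm~\ref{alg:cand}.

\begin{algorithm}[h]
\caption{{\sc Candidates}$(x)$: Generating all candidates of a vertex}
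\label{alg:cand}
\begin{algorithmic}[1]
\Require A vertex $x$.
\Ensure The vertices in $\Cand(x)$, possibly with repetitions.
\For{{\bf each} ordered pair $(r,r')$ of zero arcs of $x$, where $r=r'$ is permitted}
  \If{$(r,r')$ is a legal chain of finite capacity}
    \State Generate the vertex returned by {\sc Saturate}$(x,(r,r'))$, if any
  \EndIf;
  \For{{\bf each} pair $(e_0,e_1)$ for which {\sc Route}$(x,e_0,e_1,r)$ is defined
  and returns a sequence $R$}
    \If{$C:=(e_0,R,r')$ is a legal chain}
      \State Generate the vertex returned by {\sc Saturate}$(x,C)$, if any
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:cand}
{\sc Candidates}$(x)$ generates $O(m^4)$ vertices of $P$ in $O(m^4(m+n^2))$ time.
\end{lem}
\begin{proof}
{\sc Route} is a breadth-first search over the trees of $x$, in which the zero arcs
leaving a tree are scanned in their fixed order. Such a search records the sequences
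in increasing order of $\prec$. When a tree is entered through an arc $e$, one
traversal of the tree gives all values $c_x(e,e')$. Hence {\sc Route} takes $O(m)$
time, as does the test for a legal chain. There are $O(m^4)$ calls of {\sc Route}
and {\sc Saturate}, and Lemma~\ref{lem:face}(ii) gives the bound.
\end{proof}

\subsection{Reaching All Vertices}\label{sec:reach}

This subsection proves that the candidate graph is strongly connected.
Suppose that it is not. Then there is a non-empty set $\MR$ of vertices, not
containing all of them, such that $\Cand(x)\subseteq\MR$ for all $x\in\MR$.
We call the vertices in $\MR$ {\em reached} and the others {\em unreached}.

By Lemma~\ref{lem:basic}(iii), some reached vertex $x^*$ is adjacent to an unreached
vertex $y^*$. We choose such a pair with the maximum agreement. Then:
\begin{equation}\label{eq:side}
\begin{array}{l}
\mbox{two adjacent vertices with agreement larger than $\alpha(x^*,y^*)$}\\
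\mbox{are both reached or both unreached.}
\end{array}
\end{equation}
Let $U=U(x^*,y^*)$ and $\Gamma=\Gamma(x^*,y^*)$, and let $T$ be the tree of $x^*$ that
contains $\Gamma$. Note that $U=U_{x^*}(T)$.
By Lemma~\ref{lem:adj}, the closed chain that leads from $x^*$ to $y^*$ passes through
$T$ and through no tree in $U$. Let $r$ be its arc into $T$ and $r'$ its next arc.
Then $(r,r')$ is a legal chain of $x^*$. In the rest of this subsection, we write
\[ F=F_{x^*}((r,r')),\qquad u=c_{x^*}(r,r'),\qquad
   \theta(z)=z(r)=z(r')\quad (z\in F). \]
Both $x^*$ and $y^*$ lie in $F$, with $\theta(x^*)=0<\theta(y^*)\le u$.
Every tree of $x^*$ in $U$ is a tree of every vertex of $F$. Hence the first hypothesis
of Lemma~\ref{lem:agree} holds for any two distinct vertices of $F$.

\begin{lem}\label{lem:nottop}
It holds that $\theta(y^*)<u$.
\end{lem}
\begin{proof}
Assume that $\theta(y^*)=u$, so that $y^*$ lies in the face
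$F'=\Ftop_{x^*}((r,r'))$. By Lemma~\ref{lem:face}(ii) and (iii), $F'$ contains a
candidate of $x^*$, which is reached.
By Lemma~\ref{lem:face}(i), all vertices of $F'$ coincide with $y^*$ on the arcs
incident to $T$. If $\Gamma$ is a tree of $y^*$, it is therefore a tree of all of them.
Otherwise some arc of $\supp(y^*)$ joins $\Gamma$ to a node outside $\Gamma$, and this
arc and $\Gamma$ lie in all their supports.
In both cases, Lemma~\ref{lem:agree} and (\ref{eq:side}) apply to any two adjacent
vertices of $F'$. By Lemma~\ref{lem:basic}(iii), $y^*$ is reached, a contradiction.
\end{proof}

The lemma and Lemma~\ref{lem:face}(i) imply $\Gamma=T$.
They also imply $r\neq r'$, since otherwise the closed chain would be $(r,r)$, of
capacity $u$. In particular, $\tail(r)$ is outside $T$.

We call a vertex $z$ of $F$ {\em low} if $\theta(z)=0$, and {\em middle} if
$0<\theta(z)<u$. The vertex $y^*$ is middle and unreached, so we can define
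\[ \eps=\min\{\theta(z)\mid \mbox{$z$ is an unreached middle vertex}\}. \]
An {\em exit} is a pair $(x,y)$ of adjacent vertices such that $x$ is low, and $y$ is
an unreached middle vertex with $\theta(y)=\eps$.

\begin{lem}\label{lem:middle}
\begin{enumerate}
\item[{\rm (i)}] Every low vertex is reached;
\item[{\rm (ii)}] Two adjacent middle vertices are both reached or both unreached; and
\item[{\rm (iii)}] There is an exit.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The low vertices are the vertices of a face that contains $x^*$, and $T=\Gamma$ is
a tree of each of them. The claim follows from Lemma~\ref{lem:agree}(i),
(\ref{eq:side}) and Lemma~\ref{lem:basic}(iii).

(ii) By Lemma~\ref{lem:face}(i), the support of a middle vertex contains $T$ and $r$.
Hence Lemma~\ref{lem:agree}(ii) and (\ref{eq:side}) apply.

(iii) Let $y$ be an unreached middle vertex with $\theta(y)=\eps$.
By Lemma~\ref{lem:basic}(iii), it is adjacent to a vertex $x$ of $F$ with
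$\theta(x)<\eps$. If $x$ were middle, it would be unreached by (ii), contrary to the
choice of $\eps$. Hence $x$ is low.
\end{proof}

Let $(x,y)$ be an exit. Then $T$ is a tree of $x$, $U_x(T)=U$ and
$c_x(r,r')=u>\eps$. The closed chain $C$ that leads from $x$ to $y$ has capacity
$\eps$, contains $r$ and $r'$, and has no tree in $U$.
We walk backward along $C$ from $T$ to the first tree in which the capacity equals
$\eps$, and rotate $C$ so that it starts there. Thus $C=(e_0,e_1,\dots,e_l)$ with
$e_0=e_l$ and trees $T_1,\dots,T_l$, and for some $k\in[2,l]$ we have
\begin{equation}\label{eq:approach}
\begin{array}{l}
T_k=T,\qquad e_{k-1}=r,\qquad e_k=r',\\
c_x(e_0,e_1)=\eps,\qquad c_x(e_{i-1},e_i)>\eps\quad\mbox{for } i\in[2,k].
\end{array}
\end{equation}
We call the sequence $(e_1,\dots,e_{k-1})$ the {\em approach} of the exit.
The next lemma is the core of the proof.

\begin{lem}\label{lem:route}
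Let $(x,y)$ be an exit whose approach is $\prec$-least among all exits.
Then {\sc Route}$(x,e_0,e_1,r)$ returns this approach.
\end{lem}
\begin{proof}
For $j\in[2,k]$, let $R_j=(e_1,\dots,e_{j-1})$. We say that a tree $T_j$ of $C$ is
entered {\em regularly} if $j\in[2,k]$ and it is entered by $R_j$.
The search starts by entering $T_2$ regularly, and it never enters $T_1$.
As long as all entries into trees of $C$ are regular, (\ref{eq:approach}) shows that
$\MQ$ contains $R_j$ for the first tree $T_j$ among $T_2,\dots,T_k$ that is not yet
entered. Hence it suffices to show that no tree of $C$ is entered irregularly.

Assume otherwise. Let $T_j$ be the first such tree, and let $R$ be the sequence that
enters it. Let $T_i$ be the last tree of $C$ entered by a proper prefix of $R$. This
entry was regular, so
\[ R=(e_1,\dots,e_{i-1},q_1,\dots,q_h) \]
for some zero arcs $q_1,\dots,q_h$, where the trees between them are not trees of $C$.
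We observe the following.
\begin{itemize}
\item[-] We have $2\le i<k$, since the search stops on entering $T_k$. We have $j>i$,
since $T_2,\dots,T_i$ were already entered.
\item[-] We have $j\neq k$. Otherwise $q_h=r$, whose tail is in $T_{k-1}$, and then
$R=R_k$. It follows that none of $q_1,\dots,q_h$ is incident to $T$ or $U$.
\item[-] If $j<k$, then $R\prec R_j$. Indeed, when $R$ was recorded, $\MQ$ contained
$R_j$ or a prefix of it, and $R\neq R_j$.
\end{itemize}

The sequence $C'=(e_0,R,e_j,\dots,e_l)$ is a closed chain of $x$.
Let $Z=Z(C)$ and $Z'=Z(C')$, and consider the face
\[ H=P[\,\supp(x)\cup\{e_1,\dots,e_l\}\cup\{q_1,\dots,q_h\}\,]\subseteq F. \]
The circulations on this arc set are spanned by $Z$ and $Z'$. Hence each point of $H$
has the form $x+\beta Z+\gamma Z'$, where $\beta$ is its value on $e_i$ and $\gamma$ is
its value on $q_1$.

An arc on both cycles is traversed by them in the same direction. This is because their
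paths in $T_i$ start at the same node, their paths in $T_j$ end at the same node, and
their paths in any other common tree are identical.
Every backward arc $f$ of $Z$ has $x(f)\geq\eps$, with equality for an arc of $T_1$,
which is common to both cycles. Let $\delta>0$ be the minimum of $x(f)$ over the
backward arcs $f$ of $Z'$ that are not on $Z$, where $\delta=\infty$ if there is none.
In the coordinates $(\beta,\gamma)$, we obtain
\[ H=\{(\beta,\gamma)\mid \beta\geq0,\ \ 0\le\gamma\le\delta,\ \ \beta+\gamma\le\eps\},
\qquad x=(0,0),\qquad y=(\eps,0). \]
The arc $r=e_{k-1}$ lies on $Z'$ if and only if $j<k$. Hence $\theta=\beta+\gamma$ on
$H$ if $j<k$, and $\theta=\beta$ on $H$ if $j>k$.

\medskip\noindent
{\bf Case 1.} $\delta<\eps$:
Then $H$ is a quadrilateral with consecutive vertices $x$, $y$,
$y_1=(\eps-\delta,\delta)$ and $y_2=(0,\delta)$.
If $j<k$, then $\theta(y_1)=\eps$ and $\theta(y_2)=\delta$.
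By Lemma~\ref{lem:middle}(ii), both are unreached middle vertices.
If $j>k$, then $\theta(y_1)=\eps-\delta$, and $y_1$ is an unreached middle vertex.
Either way, this contradicts the choice of $\eps$.

\medskip\noindent
{\bf Case 2.} $\delta\geq\eps$ and $j<k$:
Then $H$ is a triangle with vertices $x$, $y$ and $z=x+\eps Z'$, where $\theta(z)=\eps$.
By Lemma~\ref{lem:middle}(ii), $z$ is unreached, so $(x,z)$ is an exit with closed chain
$C'$. This chain agrees with $C$ in $T_{j+1},\dots,T_k$, and $c_x(q_h,e_j)\geq\eps$.
If $c_x(q_h,e_j)=\eps$, the approach of $(x,z)$ is $(e_j,\dots,e_{k-1})$, which is
shorter than $R_k$. Otherwise the approach is $(R,e_j,\dots,e_{k-1})$, because the
capacity between any two consecutive arcs of $R$ exceeds $\eps$.
This sequence precedes $R_k$, since $R\prec R_j$.
Either way, this contradicts the choice of $(x,y)$.

\medskip\noindent
{\bf Case 3.} $\delta\geq\eps$ and $j>k$:
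Again $H$ is a triangle with vertices $x$, $y$ and $z=x+\eps Z'$, but now $\theta(z)=0$.
Thus $(z,y)$ is an exit, and $y=z+\eps(Z-Z')$.
The arcs $e_i,\dots,e_k$ are zero arcs of $z$. The trees $T_{i+1},\dots,T_k$ are trees of
$z$ with the same values as in $x$, and $Z-Z'$ passes through them as $Z$ does.

Since $c_x(e_{i-1},q_1)>\eps$, all arcs of $T_i$ are still positive in $z$.
Moreover, $z(q_1)=\eps$. Hence $q_1$ belongs to the tree of $z$ that contains
$\tail(e_i)$. The cycle $Z-Z'$ traverses $q_1$ backward, so its capacity in that tree
equals $\eps$. Therefore the approach of $(z,y)$ is $(e_i,\dots,e_{k-1})$.
This is shorter than $R_k$, since $i\geq2$, a contradiction.
\end{proof}

\begin{lem}\label{lem:connected}
The candidate graph is strongly connected.
\end{lem}
\begin{proof}
We continue under the contrary assumption. Let $(x,y)$ be the exit in
Lemma~\ref{lem:route}, and let $D=(e_0,e_1,\dots,e_k)$. This is a legal chain of $x$, and
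its capacity is $\eps$ by (\ref{eq:approach}).
By Lemma~\ref{lem:route}, {\sc Candidates}$(x)$ calls {\sc Saturate}$(x,D)$.
By Lemma~\ref{lem:face}(ii) and (iii), this call returns a vertex $y'$ of $\Ftop_x(D)$.
Since $x$ is reached by Lemma~\ref{lem:middle}(i), $y'$ is reached.

The face $\Ftop_x(D)$ contains $y$, is contained in $F$, and has $\theta=\eps$
throughout. Hence all its vertices are middle.
By Lemmas~\ref{lem:basic}(iii) and \ref{lem:middle}(ii), $y$ is reached as well.
This contradicts the definition of an exit.
\end{proof}

\subsection{Traversing Candidate Graph}

The entire procedure is given in Algorithm~\ref{alg:enum}.

\begin{algorithm}[h]
\caption{Enumerating all vertices of $P(G,b)$}\label{alg:enum}
\begin{algorithmic}[1]
\Require A digraph $G$ and a supply vector $b$.
\Ensure All vertices of $P(G,b)$.
\State Find a flow by a maximum flow algorithm, and halt if there is none;
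\State Cancel cycles to obtain a vertex, mark it and put it in a queue;
\While{the queue is not empty}
  \State Remove a vertex $x$ from the queue and output $x$;
  \For{{\bf each} vertex $y$ generated by {\sc Candidates}$(x)$}
    \State If $y$ is not marked, mark it and put it in the queue
  \EndFor
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:traverse}
Algorithm~\ref{alg:enum} outputs every vertex of $P(G,b)$ exactly once, in
$O(m^4(m+n^2))$ delay and $O(m(N+1))$ space.
\end{lem}
\begin{proof}
Only vertices are marked, and each marked vertex is output once.
By Lemma~\ref{lem:connected}, every vertex is eventually marked.
The first vertex is found in $O(nm^2)$ time~\cite{AMO93}.
We keep the supports of the marked vertices in a binary trie of depth $m$, so that testing
or adding a mark takes $O(m)$ time. Each output is followed by one call of
{\sc Candidates}, and Lemma~\ref{lem:cand} bounds the delay.
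The trie and the queue use $O(m)$ space per vertex.

Every coordinate of a vertex is a sum of supplies, up to sign. Each cancelling phase
performs $O(m)$ pushes, and a push at most doubles the largest value and introduces no new
denominator. Hence all numbers have polynomial size.
\end{proof}

This proves Theorem~\ref{thm:main}.

\section{Transportation Polytopes}\label{sec:transport}

\subsection{Problem Description}

Let $s\in\mathbb{Q}_+^p$ and $t\in\mathbb{Q}_+^q$ have the same sum.
The {\em transportation polytope} with margins $s$ and $t$ consists of the non-negative
$p\times q$ matrices with row sums $s$ and column sums $t$.
Some entries may in addition be required to be zero. The problem asks for all its vertices.

\subsection{Background}

\paragraph{Application.}
When $s$ and $t$ are probability vectors, the vertices are the extreme joint distributions
with these marginals. A concave function attains its minimum over a polytope at a vertex.
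Hence the list of vertices solves problems such as fixed-charge transportation and
minimum-entropy coupling exactly. See~\cite{DK13} for a survey of these polytopes.

\paragraph{Related studies.}
For simple polytopes, the pivoting methods of Dyer~\cite{Dye83} and of Avis and
Fukuda~\cite{AF92} take time linear in the number of vertices. They can be applied to a
degenerate transportation polytope after the margins are perturbed, but the perturbation
may increase the number of vertices exponentially.

For $0/1$-polytopes, such as the assignment polytope, Bussieck and
L\"ubbecke~\cite{BL98} obtained polynomial delay, and faster traversals were recently given
by Fink et al.~\cite{FHMMM26}. These methods rely on the fact that fixing a coordinate to
its value at a vertex defines a face, which fails for general margins.

Provan~\cite{Pro94} handled arbitrary degeneracy and unboundedness for network polyhedra
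and their duals, in time quadratic in the number of vertices. This is the closest earlier
work, and the best previous bound that we know for general transportation polytopes.
For covering polyhedra $\{x\ge 0\mid Ax\geq\mathbf{1}\}$ with a $0/1$ matrix $A$,
incremental-polynomial algorithms were given by Boros et al.~\cite{BEGM09} when $A$ is a
network matrix or its transpose, and by Elbassioni and Makino~\cite{EM20} when $A$ is
totally unimodular.

On the negative side, Khachiyan et al.~\cite{KBBEG08} showed that the vertices of the
polyhedron obtained from a circulation cone by adding one arbitrary equation cannot be
enumerated in output-polynomial time unless P $=$ NP.
Thus Theorem~\ref{thm:main} is unlikely to extend to even one arbitrary side constraint.

\subsection{Formulation by Network Polyhedron}

We take a node of supply $s_i$ for each row $i$, a node of supply $-t_j$ for each column
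$j$, and an arc from row $i$ to column $j$ for each permitted entry. Isolated nodes are
deleted, or certify infeasibility. The flows are exactly the matrices of the polytope, and
we have $n\le p+q$ and $m\le pq$. Theorem~\ref{thm:main} gives the following.

\begin{thm}\label{thm:transport}
The vertices of a $p\times q$ transportation polytope with arbitrary rational margins and
arbitrary forbidden entries can be enumerated in $O(p^4q^4(p+q)^2)$ delay.
\end{thm}

\begin{cor}
A concave function can be minimized over a non-empty transportation polytope with $N$
vertices using $N$ evaluations and $O(Np^4q^4(p+q)^2)$ further operations.
\end{cor}

\section{Enumerating Vertices under Various Constraints}\label{sec:various}

\subsection{Flows with Capacities}

Assume that the condition $x\geq0$ is replaced by bounds $\ell(e)\le x(e)\le h(e)$, where
$\ell(e)\in\mathbb{Q}\cup\{-\infty\}$ and $h(e)\in\mathbb{Q}\cup\{\infty\}$.

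\begin{thm}\label{thm:cap}
The vertices of a flow polyhedron with arbitrary lower and upper bounds on $m$ arcs can be
enumerated in $O(m^6)$ delay.
\end{thm}
\begin{proof}
We use standard transformations~\cite{AMO93}, each of which is an affine bijection.
If the arcs with no finite bound contain a cycle, the polyhedron has no vertex.
Otherwise their values are affine functions of the other values, and we contract them.
We reverse each arc that has only an upper bound, and shift all lower bounds to zero.
An arc $(v,v')$ with a finite upper bound $h$ is then replaced by a new node $w$ of supply
$-h$ and two arcs $(v,w)$ and $(v',w)$, while $b(v')$ is increased by $h$.
The new arcs carry the old value and its complement to $h$.
Any remaining loop is zero at every vertex and is deleted.
We obtain a network polyhedron with $O(m)$ nodes and arcs, to which
Theorem~\ref{thm:main} applies.
\end{proof}

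\subsection{Polyhedra Defined by Network Matrices}

A $p\times q$ matrix $A$ is a {\em network matrix} if there is a digraph with a spanning
tree of $p$ arcs and with $q$ further arcs, such that column $j$ of $A$ is the signed vector
of the tree path from the tail to the head of the $j$-th further arc.
Such a digraph can be found from $A$ in polynomial time~\cite[Chapter~20]{Sch86}.
Examples are the $0/1$ matrices with consecutive ones in each column.

\begin{thm}\label{thm:matrix}
Let $A$ be a $p\times q$ network matrix. For arbitrary rational or infinite bounds, the
vertices of $\{x\in\mathbb{R}^q\mid d\le Ax\le d',\ \ell\le x\le h\}$ can be enumerated in
$O((p+q)^6)$ delay, after polynomial-time preprocessing.
\end{thm}
\begin{proof}
The circulations of the digraph are exactly the vectors that equal some $x$ on the further
arcs and $-Ax$ on the tree. Hence the polyhedron is affinely isomorphic to a flow polyhedron
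with $b=0$ and with bounds on $p+q$ arcs, and Theorem~\ref{thm:cap} applies.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

Theorem~\ref{thm:main} reduces the time for enumerating the vertices of a network polyhedron
from quadratic to linear in their number, with a strongly polynomial bound on each delay.
Its proof rests on the two extremal choices in Section~\ref{sec:reach}. Maximum agreement
lets us freeze whole trees of a known vertex, and a least approach lets a single
breadth-first search recover the rest of the chain.
Table~\ref{tab:result} lists the resulting bounds.

\begin{table}[h]
\centering
\caption{Delay of enumerating the vertices}\label{tab:result}
\begin{tabular}{cll}
\hline
{\bf Theorem} & {\bf Polyhedron} & {\bf Delay}\\
\hline
\ref{thm:main} & Flows on $n$ nodes and $m$ arcs & $O(m^4(m+n^2))$\\
\ref{thm:transport} & $p\times q$ transportation polytope & $O(p^4q^4(p+q)^2)$\\
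\ref{thm:cap} & Flows with bounds on $m$ arcs & $O(m^6)$\\
\ref{thm:matrix} & $p\times q$ network constraint matrix & $O((p+q)^6)$\\
\hline
\end{tabular}
\end{table}

We have not tried to optimize the exponents. Two questions remain.
First, our proof gives no efficiently computable parent of a vertex, and we do not know
whether polynomial delay and polynomial space can be achieved together.
Second, the proof uses the trees of a graph in an essential way, and we leave open whether
polynomial delay is possible for every totally unimodular constraint matrix.

\begin{thebibliography}{99}

\bibitem{AMO93} R.~K. Ahuja, T.~L. Magnanti and J.~B. Orlin.
{\em Network Flows: Theory, Algorithms, and Applications}. Prentice Hall, 1993.

\bibitem{AF92} D.~Avis and K.~Fukuda.
A pivoting algorithm for convex hulls and vertex enumeration of arrangements and polyhedra.
{\em Discrete \& Computational Geometry}, 8:295--313, 1992.

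\bibitem{BR74} M.~L. Balinski and A.~Russakoff.
On the assignment polytope. {\em SIAM Review}, 16:516--525, 1974.

\bibitem{BEGM09} E.~Boros, K.~Elbassioni, V.~Gurvich and K.~Makino.
Generating vertices of polyhedra and related problems of monotone generation.
In {\em Polyhedral Computation}, CRM Proceedings and Lecture Notes 48, AMS, 2009.

\bibitem{BL98} M.~R. Bussieck and M.~E. L\"ubbecke.
The vertex set of a 0/1-polytope is strongly P-enumerable.
{\em Computational Geometry}, 11:103--109, 1998.

\bibitem{CU19} A.~Conte and T.~Uno.
New polynomial delay bounds for maximal subgraph enumeration by proximity search.
In {\em Proceedings of STOC}, 2019.

\bibitem{DK13} J.~A. De~Loera and E.~D. Kim.
Combinatorics and geometry of transportation polytopes: an update.
arXiv:1307.0124, 2013.

\bibitem{Dye83} M.~E. Dyer.
The complexity of vertex enumeration methods.
{\em Mathematics of Operations Research}, 8:381--402, 1983.

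\bibitem{EM20} K.~Elbassioni and K.~Makino.
Enumerating vertices of covering polyhedra with totally unimodular constraint matrices.
{\em SIAM Journal on Discrete Mathematics}, 34:843--864, 2020.

\bibitem{FHMMM26} J.~Fink, P.~Hlad\'ik, A.~Merino, O.~Mi\v{c}ka and T.~M\"utze.
Faster and simpler traversal of 0/1-polytopes. arXiv:2607.17590, 2026.

\bibitem{GS79} G.~Gallo and C.~Sodini.
Extreme points and adjacency relationship in the flow polytope.
{\em Calcolo}, 16:277--288, 1979.

\bibitem{HN20} K.~Haraguchi and H.~Nagamochi.
Design of polynomial-delay enumeration algorithms in transitive systems.
arXiv preprint, April 2020.

\bibitem{KBBEG08} L.~Khachiyan, E.~Boros, K.~Borys, K.~Elbassioni and V.~Gurvich.
Generating all vertices of a polyhedron is hard.
{\em Discrete \& Computational Geometry}, 39:174--190, 2008.

\bibitem{Pro94} J.~S. Provan.
Efficient enumeration of the vertices of polyhedra associated with network LP's.
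{\em Mathematical Programming}, 63:47--64, 1994.

\bibitem{Sch86} A.~Schrijver.
{\em Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{SS02} B.~Schwikowski and E.~Speckenmeyer.
On enumerating all minimal solutions of feedback problems.
{\em Discrete Applied Mathematics}, 117:253--265, 2002.

\end{thebibliography}

\end{document}
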